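# THE HIERARCHY OF MANY–NUCLEON FORCES IN CHIRAL PERTURBATION THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract:** I extend Weinberg's cancellation of the lowest–order three–nucleon force to any number of nucleons and to all orders of the chiral expansion. If $A+\nu$ is odd, the $A$–nucleon force of order $Q^\nu$ is a sum of three–dimensional integrals over the forces of the same order with more nucleons. It vanishes when no such forces exist. In particular, the four–nucleon force at N⁴LO, which was thought to be possibly sizeable, is zero, and so is the five–nucleon force at N⁵LO. The $A$–nucleon force starts exactly at order $2A-4$ for even $A$ and at order $2A-3$ for odd $A$. The same argument extends the chiral filter to $A$–body currents. Finally, the first non–vanishing five– and six–nucleon forces are given in closed form for static nucleons.

**CONTENTS**

1. Introduction
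2. Effective Hamiltonian
3. A relation between forces of equal order
4. Forces and exchange currents
5. Four, five and six nucleons
6. Miscellaneous remarks

Appendix A: Checks at one loop

References

## I. INTRODUCTION

Chiral perturbation theory orders the nuclear forces in powers of a small momentum $Q$. According to Weinberg [1], a connected graph with $A$ nucleons and $L$ loops contributes at order $Q^\nu$, with

$$\nu=2A-4+2L+\sum_v\Delta_v ,\tag{1.1}$$

where $\Delta_v\ge0$ is the index of the vertex $v$. An order $\nu\ge2$ is also called N$^{\nu-1}$LO. One would thus expect the $A$–nucleon force to start at $\nu=2A-4$ and to be corrected at every higher order. However, in an energy–independent formulation the three–nucleon force at $\nu=2$ cancels [1,2,3] (see ref.[4] for earlier work). Section 6.6 of Meißner's review [5] presents Weinberg's cancellation together with Rho's explanation of the "chiral filter" for two–body currents [6].

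Since then, the forces have been worked out case by case. The three–nucleon force is known at $\nu=3$ [2,7], at $\nu=4$ [8,9] and in part at $\nu=5$ [10]. Epelbaum derived the leading four–nucleon force at $\nu=4$ [11,12]. Machleidt and Sammarruca [13] list its first correction as underived, and as possibly sizeable because it contains the large couplings $c_i$. I know of no derivation of a chiral force between five or more nucleons.

Here I show that the old cancellation is one case of an identity valid to all orders. Let $V_A^{(\nu)}$ be the $A$–nucleon force of order $\nu$. Then

$$V_A^{(\nu)}=\frac12\sum_{n\ge1}(-1)^{n-1}{\cal M}_nV^{(\nu)}_{A+n}\qquad\text{if }A+\nu\text{ is odd}.\tag{1.2}$$

The operation ${\cal M}_n$ joins nucleon lines end to end, $n$ times, without energy denominators. The sum is finite by eq.(1.1). The identity holds in the method of unitary transformation and in every other scheme with the three properties stated in section 2.3. It has the following consequences:

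- For every odd $A$, the nominally leading force vanishes. Thus $V_5^{(6)}=0$.
- For every even $A$, the first correction vanishes. Thus $V_4^{(5)}=0$, and the force of ref.[12] is the complete four–nucleon force through N⁴LO.
- All other forces with odd $A+\nu$ follow from graphs with fewer loops.

The derivation uses two known tools. One is the additivity argument for linked clusters [14], and the other is Takeuchi's formula for the antipode [15]. The reversal of nucleon lines is modelled on Furry's theorem. A related decomposition of static amplitudes into nested commutators is due to Lam and Liu [16].

Section II defines the potentials, section III proves eq.(1.2), and section IV draws the consequences. Section V gives the first forces that survive for five and six nucleons. In appendix A, eq.(1.2) is tested against published loop calculations.

## II. EFFECTIVE HAMILTONIAN

In this section, I collect the properties of the vertices and of the elimination of the pions that are needed later. Throughout, $M$ is the pion mass, $F$ the pion decay constant, $g=g_A$, and $m$ the nucleon mass.

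### 2.1. Vertices and chiral counting

Write the Hamiltonian of pions and non–relativistic nucleons as $H=H_\pi+H_I$. Here $H_\pi$ describes free pions, and $H_I$ contains everything else, including the nucleon kinetic energy. Nucleon number is conserved, so the nucleons can be labelled and the Pauli principle imposed on the states.

A vertex $v$ acts on $b_v\ge0$ distinct nucleons. It contains $p_v$ pion operators, of which $e_v$ are canonical momenta, together with $u_v$ spatial derivatives and $j_v$ quark masses. Its index is

$$\Delta_v=e_v+u_v+2j_v+b_v-2 .\tag{2.1}$$

Parity requires $u_v+p_v$ to be even. In a graph without external pions, $\sum p_v$ is even, and hence so is $\sum u_v$. It follows that

$$\sum_v(e_v+b_v)\equiv\sum_v\Delta_v\equiv\nu\pmod 2 .\tag{2.2}$$

In eq.(2.1), $1/m$ is counted like any other low–energy constant, so the kinetic energy has $\Delta=1$. Weinberg's convention assigns one more power of $Q$ to each $1/m$. The identities below hold separately for each monomial in the couplings and in $1/m$, so they can be used in either convention. The symbol $\nu$ always refers to eqs.(1.1) and (2.1).

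### 2.2. Graphs

A graph $G$ consists of labelled vertices, a pairing of their pion operators into pion lines, and an assignment of the nucleon slots of each vertex to distinct nucleon lines. Forgetting this assignment leaves the *skeleton* $\gamma$. Let $w$ be an ordering of all vertices and $\bar w$ the reverse ordering.

Each vertex is an integral over products of pion operators and one–nucleon operators. The latter are built from $e^{i\vec q\cdot\vec r}$, $\vec p$, $\vec\sigma$ and $\boldsymbol\tau$. I denote by $X_i(w)$ the product of the one–nucleon factors on line $i$, taken in the order $w$.

Apart from factors independent of $w$, a pion line of energy $\omega$ contributes

$$\frac{(-i\omega)^{e}\,(i\omega)^{e'}}{2\omega}.\tag{2.3}$$

Here $e$ ($e'$) is 1 if the left (right) operator is a canonical momentum, and 0 otherwise. At fixed momentum routing, exchanging the two ends gives a factor $(-1)^{e+e'}$. A line that returns to its own vertex obeys the same rule, since with symmetric operator ordering it vanishes for odd $e+e'$. The product $\Phi$ of all pion factors therefore satisfies

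$$\Phi(\gamma,\bar w)=(-1)^{\sum e_v}\,\Phi(\gamma,w).\tag{2.4}$$

### 2.3. Eliminating the pions

An energy–independent potential is a sum over graphs of the operators

$$V_G=\int\sum_w c(\gamma,w)\,\Phi(\gamma,w)\;X_1(w)\otimes\cdots\otimes X_A(w),\tag{2.5}$$

each divided by the factorial of its number of vertices. The coefficient $c$ contains the energy denominators. I call a scheme *admissible* if it has the following three properties.

**(a)** The coefficient is real. It depends on the skeleton, its pion energies and the ordering, but not on the assignment of vertices to nucleon lines.

**(b)** It is symmetric, $c(\gamma,\bar w)=c(\gamma,w)$. This expresses hermiticity.

**(c)** Suppose that $\gamma$ consists of two non–empty parts with no pion line between them. Then, for any orderings $w'$ and $w''$ of these parts,

$$\sum_{w\ \text{inducing}\ w',\,w''}c(\gamma,w)=0 .\tag{2.6}$$

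Property (c) removes all disconnected graphs. Indeed, if $G$ falls into two parts that share neither a pion line nor a nucleon line, then $\Phi$ and all $X_i$ depend only on $w'$ and $w''$, so that $V_G=0$. The force $V_A^{(\nu)}$ is the sum over the connected graphs of order $\nu$ that involve exactly the nucleons $1,\dots,A$.

Let me verify that Okubo's transformation [17], on which refs.[3,8,9,12] are based, is admissible. Let $\eta$ project on the states without pions, and put $\lambda=1-\eta$. The wave operator $\Omega$ and the effective Hamiltonian are defined by

$$\Omega=\eta+\frac{\lambda}{H_\pi}\,(\Omega-1)H_I\,\Omega ,\qquad
V=(\Omega^\dagger\Omega)^{-1/2}\,\Omega^\dagger H\Omega\,(\Omega^\dagger\Omega)^{-1/2}.\tag{2.7}$$

Iteration gives strings of operators $H_I$, separated by $\eta$ or by powers of $\lambda/H_\pi$, with real coefficients. The skeleton and the ordering determine which pions are present between two vertices, so (a) holds. The expression for $V$ is unchanged when all strings are reversed, which gives (b).

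For (c), I follow ref.[14]. Consider an auxiliary system with one hermitian matrix $x_v$ for each vertex of $\gamma$, and one oscillator $a_\ell$ of frequency $\omega_\ell$ for each pion line between different vertices. Take

$$H_I=\sum_v x_v\prod_{\ell\text{ at }v}(a_\ell+a_\ell^\dagger).\tag{2.8}$$

The term of $V$ that is linear in every $x_v$ is $\sum_wc(\gamma,w)\,x_w$, where $x_w$ is the ordered product. Now let the matrices of the two parts act on different factors of a tensor product. The system then consists of two independent subsystems. Hence $\Omega=\Omega'\otimes\Omega''$ and $V=V'\otimes1+1\otimes V''$, and the term in question vanishes. For generic, sufficiently large matrices, the products $x_{w'}\otimes x_{w''}$ are linearly independent. This proves eq.(2.6).

In practice, Okubo's transformation is followed by further ones, $V\to e^{-S}Ve^{S}$ [12]. Suppose that $S$ has the form (2.5), with coefficients that obey (a) and (c) and are odd under reversal. Then the new potential is again admissible. A commutator with $S$ preserves the symmetry under reversal, and it preserves additivity in the auxiliary system, which is equivalent to (c). The results of the next section therefore do not depend on the angles of such transformations.

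## III. A RELATION BETWEEN FORCES OF EQUAL ORDER

Here I define ${\cal M}_n$ and prove eq.(1.2) for every admissible scheme.

### 3.1. Joining nucleon lines

Choose integers $n_1,\dots,n_A\ge0$ with sum $n$. Group $A+n$ nucleons into $A$ families, the $i$th having the members $(i,0),\dots,(i,n_i)$. In $V_{A+n}$, make the replacement

$$X_{(i,0)}\otimes X_{(i,1)}\otimes\cdots\otimes X_{(i,n_i)}\ \longrightarrow\ X_{(i,0)}X_{(i,1)}\cdots X_{(i,n_i)},\tag{3.1}$$

where the product on the right acts on nucleon $i$. In terms of matrix elements, the outgoing state of one line is identified with the incoming state of the next. One then sums over its spin and isospin and integrates over its three–momentum.

Graphs in which two members of a family meet in the same contact vertex are omitted. In dimensional regularization they vanish anyway, since they give the integral of a polynomial. I define ${\cal M}_nV_{A+n}$ as the sum of the resulting operators over all choices of the $n_i$. In particular, ${\cal M}_0=1$.

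The statement to be proven is that, for all $A\ge1$ and all $\nu$,

$$(-1)^{A+\nu}\,V_A^{(\nu)}=\sum_{n\ge0}(-1)^n\,{\cal M}_nV_{A+n}^{(\nu)} .\tag{3.2}$$

For odd $A+\nu$, this is eq.(1.2).

### 3.2. Derivation

Take any operators $x_1,\dots,x_k$. For a subset $I$ of the labels, let $x_I$ be their product in increasing order. Then [15]

$$\sum_{n\ge0}(-1)^n\sum_{(I_0,\dots,I_n)}x_{I_0}\cdots x_{I_n}=(-1)^{k-1}\,x_k\cdots x_1 ,\tag{3.3}$$

where the inner sum runs over the ordered partitions of the labels into non–empty blocks.

To see this, fix a permutation of the $x$'s. It occurs once for each way of cutting it into increasing pieces, with a minus sign for every cut. A cut is compulsory at each descent and optional at each ascent. The optional cuts cancel in pairs, so only the permutation without ascents survives, and it has $k-1$ cuts.

Now let $G$ be a connected graph with $k_i$ vertices on line $i$, so that $\sum k_i=\sum b_v$. Reverse the order of the factors on every nucleon line in eq.(2.5). Substituting $w\to\bar w$ and using (b) and eq.(2.4), one finds

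$$\int\sum_wc(\gamma,w)\,\Phi(\gamma,w)\bigotimes_iX_i(\bar w)=(-1)^{\sum e_v}\,V_G .\tag{3.4}$$

Multiply this equation by $\prod_i(-1)^{k_i-1}$. By eq.(2.2), the right–hand side becomes $(-1)^{A+\nu}V_G$.

On the left–hand side, apply eq.(3.3) to every line. The partitions refer to the set of vertices on that line and do not depend on $w$. Each choice of partitions defines a graph $G'$ in which every block has its own nucleon line. This graph has the same skeleton as $G$, so by (a) it has the same $c$ and $\Phi$. The sum over $w$ therefore produces $V_{G'}$ with its lines joined as in eq.(3.1). If $G'$ has $A+n(G')$ lines, the result is

$$(-1)^{A+\nu}\,V_G=\sum_{G'}(-1)^{n(G')}\,[V_{G'}]_{\rm joined}.\tag{3.5}$$

A disconnected $G'$ gives zero by (c). A connected $G'$ has $n$ more nucleons and $n$ fewer loops than $G$, and so it has the same order $\nu$.

Finally, sum over $G$. Every connected graph on the lines $(i,0),\dots,(i,n_i)$ in which no vertex meets two members of a family arises from exactly one $G$ and one choice of partitions. The number of vertices is the same in both graphs, and hence so is the factorial weight. This proves eq.(3.2).

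## IV. FORCES AND EXCHANGE CURRENTS

In this section, I determine where each force starts and extend the argument to external fields.

### 4.1. Vanishing forces

Splitting a line of a tree graph always disconnects it. Eq.(3.5) then reads $(-1)^{A+\nu}V_G=V_G$. Hence every tree graph with odd $A+\sum\Delta_v$ vanishes after the sum over its orderings. Since loops start at $\nu=2A-2$,

$$V_A^{(2A-4)}=0\quad(A\text{ odd}),\qquad\qquad V_A^{(2A-3)}=0\quad(A\text{ even}).\tag{4.1}$$

For $A=2$ and $A=3$, these are the familiar zeros. For $A=4$, eq.(4.1) removes all terms of order $Q^5$, whether they contain a $c_i$, one of the short–range couplings $D$ and $E$, or a factor $1/m$. In Weinberg's convention, the two orders in eq.(4.1) consist of the terms without $1/m$, so they vanish there too.

The general pattern is shown in table 1.

| $\nu$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
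| $A=2$ | • | 0 | • | J | • | J | • | J | • | J |
| $A=3$ | | | 0 | • | J | • | J | • | J | • |
| $A=4$ | | | | | • | 0 | • | J | • | J |
| $A=5$ | | | | | | | 0 | • | J | • |
| $A=6$ | | | | | | | | | • | 0 |

*Table 1: Forces marked "0" vanish. Those marked "J" follow from the entries below them by joining lines. Only those marked "•" need a separate derivation.*

The first non–trivial relations are

$$V_2^{(3)}=\tfrac12{\cal M}_1V_3^{(3)},\qquad V_3^{(4)}=\tfrac12{\cal M}_1V_4^{(4)},\qquad V_2^{(5)}=\tfrac12{\cal M}_1V_3^{(5)} .\tag{4.2}$$

The last one gives the two–loop nucleon–nucleon potential at N⁴LO as a single three–dimensional integral over the three–nucleon force of that order.

### 4.2. The first non–vanishing order

Could further cancellations delay a force beyond the order allowed by eq.(4.1)? I now show that this does not happen in Okubo's scheme, with or without the additional transformations.

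Let $A\ge3$, and put $B=A$ for even $A$ and $B=A-1$ for odd $A$. For even $A$, consider the order $2A-4$. For odd $A$, consider the terms of order $2A-3$ proportional to $c_1$, with the constant mass shift removed. Denote the momentum transfers by $\vec q_i$, their sum over a set $I$ by $\vec q_I$, and put $\omega_I^2=\vec q_I^{\,2}+M^2$. I will isolate the simultaneous pole in $\omega_1^2,\dots,\omega_B^2$.

A tree graph can be singular in $\omega_i^2$ only if one pion line separates nucleon $i$ from all the others. With the vertices at hand, line $i$ must then carry a single one–pion vertex.

For odd $A$, the $c_1$ vertex must therefore sit on line $A$. Its nucleon operator commutes with all static vertices. If other vertices were on that line, it could be moved to a separate line, which would disconnect the graph and give zero.

Thus every line carries exactly one vertex. A commutator with $S$ cannot produce such graphs, so they may be computed from eq.(2.7) with the nucleon operators replaced by numbers. Eq.(2.7) is then the ground–state energy in the presence of static sources, and its tree graphs give the classical energy.

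Take $U=\exp(i\boldsymbol\tau\cdot\boldsymbol\theta)$, and keep the terms in which all sources point along the third isospin axis. With $\boldsymbol\theta=(0,0,\vartheta)$, the energy density is

$$\frac{F^2}{2}(\nabla\vartheta)^2+M^2(F^2+4c_1N^\dagger N)(1-\cos\vartheta)+\frac g2\,N^\dagger\vec\sigma\tau^3N\cdot\nabla\vartheta .\tag{4.3}$$

Its tree graphs give a non–zero constant, proportional to $c_1$ for odd $A$, times

$$\prod_{i=1}^B\frac{\vec\sigma_i\cdot\vec q_i\,\tau_i^3}{\omega_i^2}\;\big[\,1+\dots\big].\tag{4.4}$$

The 1 comes from the $\vartheta^B$ term of the cosine. Every other graph contains at least one factor $M^2/\omega_I^2$ from an internal line. At generic large complex momenta with $\omega_1^2=\dots=\omega_B^2=0$, the bracket is therefore close to 1. The multiple pole is present, and no remaining graph can cancel it, since each is regular in at least one of these variables.

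For $M,\,g,\,c_1\neq0$, the $A$–nucleon force thus starts exactly at $\nu=2A-4$ for even $A$ and at $\nu=2A-3$ for odd $A$.

### 4.3. Exchange currents

Let one vertex contain a time–independent vector or axial field, counted as one derivative in its index. The current operator is obtained by replacing $H$ with this vertex in the second formula of eq.(2.7). Properties (a)–(c) follow as before, and only eq.(2.2) has to be changed.

The external field adds one unit to $\sum\Delta_v$. Parity makes $\sum u_v$ even for the vector charge and the spatial axial current. It makes $\sum u_v$ odd for the spatial vector current and the axial charge. The sign on the left of eq.(3.2) thus becomes

$$(-1)^{A+\sum\Delta_v+1}\ \text{ for }v^0,\ \vec a,\qquad\qquad(-1)^{A+\sum\Delta_v}\ \text{ for }\vec v,\ a^0 .\tag{4.5}$$

Tree graphs vanish whenever this sign is negative. With lowest–order vertices, the vector charge and the spatial axial current therefore have tree contributions only for odd $A$. The other two components have them only for even $A$.

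For $A=1,2$, this is the pattern behind the chiral filter [6]. For $A=3$, it agrees with the explicit calculations of ref.[18]. For $A=4$, it shows that the nominally leading charge and Gamow–Teller operators vanish.

## V. FOUR, FIVE AND SIX NUCLEONS

I now calculate the first surviving forces for static nucleons in the isospin limit. Only tree graphs are needed, so it is enough to transform the classical action. The elimination of time derivatives by field redefinitions follows Krebs and Epelbaum [19] (see also ref.[20]).

### 5.1. Effective Lagrangian

Bold symbols denote isovectors, and $i,j,k$ are summed spatial indices. Define

$$\rho=N^\dagger N,\qquad\mathbf t=N^\dagger\boldsymbol\tau N,\qquad\Sigma_k=N^\dagger\sigma_kN,\qquad\mathbf s_k=N^\dagger\sigma_k\boldsymbol\tau N .$$

With $\theta=|\boldsymbol\theta|$, put $\mathbf d_\mu=\partial_\mu\boldsymbol\theta+\theta^{-3}(\theta-\sin\theta)\,\boldsymbol\theta\times(\boldsymbol\theta\times\partial_\mu\boldsymbol\theta)$. The standard Lagrangian with $\Delta\le1$ [7,8,12] is

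$$\begin{aligned}{\cal L}={}&N^\dagger i\dot N+\frac{F^2}2(\mathbf d_0^2-\mathbf d_k^2)+F^2M^2(\cos\theta-1)-\frac{1-\cos\theta}{2\theta^2}\,\mathbf t\cdot(\boldsymbol\theta\times\dot{\boldsymbol\theta})\\
&-\frac g2\,\mathbf s_k\cdot\mathbf d_k-\frac{C_S}2\rho^2-\frac{C_T}2\Sigma_k^2+\rho\big[4c_1M^2(\cos\theta-1)+(c_2+c_3)\mathbf d_0^2-c_3\mathbf d_k^2\big]\\
&-\frac{c_4}2\epsilon_{ijk}\,\mathbf s_i\cdot(\mathbf d_j\times\mathbf d_k)-\frac D4\rho\,\mathbf s_k\cdot\mathbf d_k-\frac E2\rho\,\mathbf t^2 .\end{aligned}\tag{5.1}$$

Assign degree one to each bilinear, to $\boldsymbol\theta$ and to each time derivative. With $K=M^2-\nabla^2$ and $\mathbf R_k=\boldsymbol\theta\times\partial_k\boldsymbol\theta$, the terms other than $N^\dagger i\dot N$ are

$$\begin{aligned}
{\cal L}_2={}&-\frac{F^2}2\boldsymbol\theta\cdot K\boldsymbol\theta-\frac g2\mathbf s_k\cdot\partial_k\boldsymbol\theta-\frac{C_S}2\rho^2-\frac{C_T}2\Sigma_k^2,\\
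{\cal L}_3={}&-\rho\big[2c_1M^2\theta^2+c_3(\partial_k\boldsymbol\theta)^2\big]-\frac{c_4}2\epsilon_{ijk}\mathbf s_i\cdot(\partial_j\boldsymbol\theta\times\partial_k\boldsymbol\theta)-\frac D4\rho\,\mathbf s_k\cdot\partial_k\boldsymbol\theta-\frac E2\rho\,\mathbf t^2,\\
{\cal L}_4={}&\frac{F^2}2\dot{\boldsymbol\theta}^2-\frac14\mathbf t\cdot(\boldsymbol\theta\times\dot{\boldsymbol\theta})+\frac{F^2}6\mathbf R_k^2+\frac{F^2M^2}{24}\theta^4-\frac g{12}\mathbf s_k\cdot(\boldsymbol\theta\times\mathbf R_k),\\
{\cal L}_5={}&\rho\Big[\frac{c_1M^2}6\theta^4+(c_2+c_3)\dot{\boldsymbol\theta}^2+\frac{c_3}3\mathbf R_k^2-\frac D{24}\mathbf s_k\cdot(\boldsymbol\theta\times\mathbf R_k)\Big]-\frac{c_4}6\epsilon_{ijk}\mathbf s_i\cdot\big[\partial_j\boldsymbol\theta\times(\boldsymbol\theta\times\mathbf R_k)\big],\\
{\cal L}_6={}&-\frac{F^2}6(\boldsymbol\theta\times\dot{\boldsymbol\theta})^2+\theta^2\Big[\frac{\mathbf t\cdot(\boldsymbol\theta\times\dot{\boldsymbol\theta})}{48}-\frac{F^2}{45}\mathbf R_k^2-\frac{F^2M^2}{720}\theta^4+\frac g{240}\mathbf s_k\cdot(\boldsymbol\theta\times\mathbf R_k)\Big].
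\end{aligned}\tag{5.2}$$

Even degrees have $\Delta=0$ and odd degrees have $\Delta=1$. I write $L_n=\int{\cal L}_n$ and $L_{\rm kin}=\int N^\dagger i\dot N$, with integrals over space. The aim is to reach the form $L_{\rm kin}-\sum_AV_A$, free of pion fields and of further time derivatives. The term of degree $A$, read in normal order, is then the $A$–nucleon force.

### 5.2. Reduction to a potential

The stationary point of $L_2$ is

$$\boldsymbol\varphi=\frac g{2F^2}K^{-1}\partial_k\mathbf s_k .\tag{5.3}$$

The functionals $V_2=-L_2(\boldsymbol\varphi)$ and $V_3=-L_3(\boldsymbol\varphi)$ are the known leading two– and three–nucleon forces.

Let $\mathbf J_2$ and $\mathbf J_3$ be the Euler–Lagrange derivatives of $L_3$ and $L_4$ at $\boldsymbol\theta=\boldsymbol\varphi$. Eliminating $\boldsymbol\theta-\boldsymbol\varphi$ by its equation of motion gives

$$L=L_{\rm kin}-V_2-V_3+L_4+L_5+L_6+\frac1{2F^2}\int(\mathbf J_2+\mathbf J_3)\cdot K^{-1}(\mathbf J_2+\mathbf J_3)+\dots,\tag{5.4}$$

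with all terms evaluated at $\boldsymbol\varphi$. The omitted terms have degree at least seven, or they have degree at least five and contain two or more couplings with $\Delta=1$.

The Poisson bracket defined by $L_{\rm kin}$ is

$$\{N^\dagger XN(x),\,N^\dagger YN(y)\}=-i\delta^3(x-y)\,N^\dagger[X,Y]N .$$

For a functional $W$, put $\mathbf h_k=\delta W/\delta\mathbf s_k$, $\mathbf b=\delta W/\delta\mathbf t$ and $B_k=\delta W/\delta\Sigma_k$. The Pauli algebra gives $\{\rho,W\}=0$ and

$$\begin{aligned}
\{\mathbf s_i,W\}&=2\big[\mathbf h_i\times\mathbf t+\mathbf b\times\mathbf s_i+\epsilon_{ijk}(\mathbf h_j\Sigma_k+B_j\mathbf s_k)\big],\\
\{\mathbf t,W\}&=2\big[\mathbf h_k\times\mathbf s_k+\mathbf b\times\mathbf t\big],\qquad
\{\Sigma_i,W\}=2\epsilon_{ijk}\big[\mathbf h_j\cdot\mathbf s_k+B_j\Sigma_k\big].
\end{aligned}\tag{5.5}$$

I write $f'=\{f,V_2\}$. For $V_2$ one has $\mathbf h_k=\frac g2\partial_k\boldsymbol\varphi$, $\mathbf b=0$ and $B_k=C_T\Sigma_k$, so that

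$$\boldsymbol\varphi'=\frac g{2F^2}K^{-1}\partial_i\big[g\,\partial_i\boldsymbol\varphi\times\mathbf t+\epsilon_{ijk}(g\,\partial_j\boldsymbol\varphi\,\Sigma_k+2C_T\Sigma_j\mathbf s_k)\big].\tag{5.6}$$

For any functional $f$ of the bilinears and any $\varepsilon$, the redefinition $\delta N=\varepsilon\{N,f\}$ gives, up to a total time derivative,

$$\delta(L_{\rm kin}-V_2)=-\varepsilon\,(\dot f-f').\tag{5.7}$$

Now define

$$\mathbf P=F^2\boldsymbol\varphi'-\tfrac14\mathbf t\times\boldsymbol\varphi,\qquad\mathbf e=\dot{\boldsymbol\varphi}-\boldsymbol\varphi',\qquad\boldsymbol\varepsilon=\mathbf P+\tfrac12F^2\mathbf e .\tag{5.8}$$

Then $L_4=-V_4+\int\boldsymbol\varepsilon\cdot\mathbf e$, where $V_4$ is $-L_4$ with $\dot{\boldsymbol\varphi}$ replaced by $\boldsymbol\varphi'$.

Apply the transformation $\exp\delta$, with $\delta=\int\boldsymbol\varepsilon\cdot\{\,\cdot\,,\boldsymbol\varphi\}$. The operator $\delta$ raises the degree by two. By eq.(5.7), the transformation removes $\int\boldsymbol\varepsilon\cdot\mathbf e$. At degrees five and six it adds, respectively,

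$$-\delta V_3\qquad\text{and}\qquad\delta L_4+\tfrac12\delta^2(L_{\rm kin}-V_2)=-\delta V_4+\tfrac12\,\delta\!\int\boldsymbol\varepsilon\cdot\mathbf e .\tag{5.9}$$

At these two degrees, eq.(5.7) allows every remaining dot to be replaced by a prime, because the necessary redefinitions affect only terms of the omitted kind. This replacement sets $\mathbf e$ to zero and gives

$$\delta e_a\ \to\ \big(P_b\{\varphi_a,\varphi_b\}\big)'-P_b\{\varphi'_a,\varphi_b\}=P'_b\{\varphi_a,\varphi_b\}+P_b\{\varphi_a,\varphi'_b\}.\tag{5.10}$$

Here the summed labels $a,b$ comprise both isospin and position.

### 5.3. The four–nucleon force

Partial integration and eq.(5.3) bring $V_4$ to the form

$$V_4=\int\Big[-\frac{F^2}2\boldsymbol\varphi'^{\,2}+\frac14\mathbf t\cdot(\boldsymbol\varphi\times\boldsymbol\varphi')+\frac{F^2}8\varphi^2K\varphi^2+\frac g8(\mathbf s_k\cdot\boldsymbol\varphi)\,\partial_k\varphi^2\Big].\tag{5.11}$$

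To pass to momentum space, assign a different nucleon to each bilinear and sum over the $A!$ assignments. Acting on a set $I$ of nucleons, $\nabla$ becomes $-i\vec q_I$ and $K$ becomes $\omega_I^2$. With $z_i=\vec\sigma_i\cdot\vec q_i/\omega_i^2$, this rule gives

$$\boldsymbol\varphi\to-\frac{ig}{2F^2}z_1\boldsymbol\tau_1,\qquad\boldsymbol\varphi'\to\frac{ig}{2F^2}\frac{\mathbf y_{12}}{\omega_{12}^2},$$

$$\mathbf y_{12}=\frac{g^2z_1}{2F^2}\big[\vec q_1\cdot\vec q_{12}\;\boldsymbol\tau_1\times\boldsymbol\tau_2+(\vec q_{12}\times\vec q_1)\cdot\vec\sigma_2\;\boldsymbol\tau_1\big]-2C_T\,\vec q_{12}\cdot(\vec\sigma_1\times\vec\sigma_2)\,\boldsymbol\tau_2 .\tag{5.12}$$

Therefore

$$\begin{aligned}V_4={}&\frac{g^2}{8F^2}\frac{\mathbf y_{12}\cdot\mathbf y_{43}}{\omega_{12}^4}+\frac{g^2}{16F^4}\frac{z_4\,\mathbf y_{12}\cdot(\boldsymbol\tau_3\times\boldsymbol\tau_4)}{\omega_{12}^2}\\
&+\frac{g^4}{128F^6}\,\boldsymbol\tau_1\cdot\boldsymbol\tau_2\;\boldsymbol\tau_3\cdot\boldsymbol\tau_4\;z_2z_3z_4\,(\omega_{12}^2z_1+2\vec\sigma_1\cdot\vec q_{34})+\text{permutations}.\end{aligned}\tag{5.13}$$

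This reproduces Epelbaum's force [12] and serves as a check of the method. In the notation of refs.[11,21], the three terms are $V^a+V^k+V^n$, $V^c+V^l$ and $V^e+V^f$. The signs of $V^c$ and $V^l$ agree with those quoted from ref.[12] by Kaiser and Milkus [21]. The preprint of ref.[11] has the opposite signs for these two terms.

In agreement with eq.(4.1), no term of degree four is linear in the couplings with $\Delta=1$. Define $\boldsymbol\chi=F^{-2}K^{-1}\mathbf J_2$, that is,

$$F^2K\boldsymbol\chi=-4c_1M^2\rho\,\boldsymbol\varphi+2c_3\partial_k(\rho\,\partial_k\boldsymbol\varphi)+c_4\epsilon_{ijk}\partial_j(\partial_k\boldsymbol\varphi\times\mathbf s_i)+\frac D4\partial_k(\rho\,\mathbf s_k).\tag{5.14}$$

By eq.(5.4), the $c_i$ first enter the static four–nucleon force at $\nu=6$, through $-\frac12F^2\int\boldsymbol\chi\cdot K\boldsymbol\chi$. This term contains the counterpart of the two–fold isobar excitation studied by Kaiser [22].

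### 5.4. The five– and six–nucleon forces

Up to a total time derivative, the cross term $\int\boldsymbol\chi\cdot\mathbf J_3$ in eq.(5.4) is the variation of $L_4$ under $\boldsymbol\varphi\to\boldsymbol\varphi+\boldsymbol\chi$. The term $\delta V_3$ of eq.(5.9) becomes $-\int\mathbf P\cdot\boldsymbol\psi$, with $\boldsymbol\psi=\{\boldsymbol\varphi,V_3\}$. From eq.(5.5),

$$\begin{aligned}\boldsymbol\psi&=\frac g{F^2}K^{-1}\partial_i\big[\mathbf h_i\times\mathbf t+\epsilon_{ijk}\mathbf h_j\Sigma_k+E\rho\,\mathbf t\times\mathbf s_i\big],\\
\mathbf h_i&=\frac g2\partial_i\boldsymbol\chi+\frac{c_4}2\epsilon_{ijk}\partial_j\boldsymbol\varphi\times\partial_k\boldsymbol\varphi+\frac D4\rho\,\partial_i\boldsymbol\varphi .\end{aligned}\tag{5.15}$$

Put $\mathbf R_k=\boldsymbol\varphi\times\partial_k\boldsymbol\varphi$ and $\tilde{\mathbf R}_k=\boldsymbol\chi\times\partial_k\boldsymbol\varphi+\boldsymbol\varphi\times\partial_k\boldsymbol\chi$. Collecting the terms of degree five, I obtain the leading five–nucleon force,

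$$\begin{aligned}V_5^{(7)}=\int\Big\{&-\rho\Big[\frac{c_1M^2}6\varphi^4+(c_2+c_3)\boldsymbol\varphi'^{\,2}+\frac{c_3}3\mathbf R_k^2-\frac D{24}\mathbf s_k\cdot(\boldsymbol\varphi\times\mathbf R_k)\Big]\\
&+\frac{c_4}6\epsilon_{ijk}\mathbf s_i\cdot\big[\partial_j\boldsymbol\varphi\times(\boldsymbol\varphi\times\mathbf R_k)\big]-\frac{F^2}3\mathbf R_k\cdot\tilde{\mathbf R}_k-\frac{F^2M^2}6\varphi^2\,\boldsymbol\varphi\cdot\boldsymbol\chi\\
&+\frac g{12}\mathbf s_k\cdot(\boldsymbol\chi\times\mathbf R_k+\boldsymbol\varphi\times\tilde{\mathbf R}_k)+\frac14\mathbf t\cdot(\boldsymbol\chi\times\boldsymbol\varphi')-\mathbf P\cdot(\boldsymbol\chi'+\boldsymbol\psi)\Big\}.\end{aligned}\tag{5.16}$$

Here $\boldsymbol\chi'$ follows from eq.(5.14) by the product rule. All couplings in eq.(5.16) are fixed by systems with at most three nucleons. The momentum–space form follows from the rule given after eq.(5.11). For example, the entire dependence on $c_2$ is

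$$\frac{c_2\,g^2}{4F^4}\,\frac{\mathbf y_{12}\cdot\mathbf y_{34}}{\omega_{12}^2\,\omega_{34}^2}+\text{permutations of }1,\dots,5 .\tag{5.17}$$

As a check, take $\rho$ constant. The $c_1$ and $D$ terms of eq.(5.1) then merely shift $M^2$ by $4c_1M^2\rho/F^2$ and $g$ by $D\rho/2$. The corresponding terms of eq.(5.16) are exactly the induced variation of $V_4$.

At degree six, eqs.(5.4), (5.9) and (5.10) give the leading six–nucleon force,

$$V_6^{(8)}=-L_6-\frac1{2F^2}\int\mathbf J_3\cdot K^{-1}\mathbf J_3+P_a\{V_4,\varphi_a\}-\frac12P_a\Big(P'_b\{\varphi_a,\varphi_b\}+P_b\{\varphi_a,\varphi'_b\}\Big).\tag{5.18}$$

In $L_6$ and $\mathbf J_3$ one sets $\boldsymbol\theta=\boldsymbol\varphi$ and replaces dots by primes. All brackets are given by eq.(5.5). This force depends only on $F$, $M$, $g$ and $C_T$.

## VI. MISCELLANEOUS REMARKS

Here I list the limits of what has been shown.

- *Schemes:* Eq.(3.2) concerns hermitian, energy–independent potentials. It does not apply to the energy–dependent potentials of time–ordered perturbation theory. Nor does it cover an explicit $\Delta(1232)$ whose mass splitting counts as order $Q$, since such a vertex violates eq.(2.2).

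- *Regulators:* The proof is an identity between integrands. It holds in dimensional regularization and with three–momentum form factors at the vertices. Cutoffs attached afterwards to the finished potentials leave the zeros intact, but they need not respect the relations (4.2).

- *Other power countings:* The cancellations hold for each monomial in the couplings. Promoting contact terms changes the order assigned to a graph, but a graph that vanishes here still vanishes.

- *Explicit forces:* Eqs.(5.16) and (5.18) are defined up to unitary transformations, like all potentials. In the isospin limit, eq.(5.16) is complete at its order in Weinberg's convention for $1/m$. If $m$ is counted like the chiral scale, there are also $1/m$ terms at that order, which I have not worked out. I have not estimated the size of these forces in nuclei.

## APPENDIX A: CHECKS AT ONE LOOP

Here I test the first two relations (4.2) in the static limit. The factor $\frac12$ turns the two orders of joining into the symmetrized product

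$$\tfrac12\big(\sigma_i\tau^a\,\sigma_j\tau^b+\sigma_j\tau^b\,\sigma_i\tau^a\big)=\delta_{ij}\delta^{ab}-\epsilon_{ijk}\epsilon^{abc}\sigma_k\tau^c .\tag{A.1}$$

The two–pion exchange part of $V_3^{(3)}$ is

$$\frac{g^2}{8F^4}z_1z_3\big[\boldsymbol\tau_1\cdot\boldsymbol\tau_3(2c_3\,\vec q_1\cdot\vec q_3-4c_1M^2)+c_4(\boldsymbol\tau_1\times\boldsymbol\tau_3)\cdot\boldsymbol\tau_2\,(\vec q_1\times\vec q_3)\cdot\vec\sigma_2\big]+\text{permutations}.\tag{A.2}$$

Join lines 1 and 3, with $\vec q=\vec q_1+\vec q_3$. The basic integral is

$$\int\frac{d^3q_1}{(2\pi)^3}\frac1{\omega_1^2\omega_3^2}=\frac{{\cal A}(q)}{2\pi},\qquad{\cal A}(q)=\frac1{2q}\arctan\frac q{2M}.$$

Up to polynomials, $\vec q_1\cdot\vec q_3$ may be replaced by $M^2+q^2/2$. Likewise, the square of the part of $\vec q_1$ transverse to $\vec q$ may be replaced by $-M^2-q^2/4$. Either of the two nucleons can be the joined one, and the sum is

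$$\begin{aligned}&\frac{3g^2}{16\pi F^4}\big[c_3(2M^2+q^2)-4c_1M^2\big](2M^2+q^2)\,{\cal A}(q)\\
&+\frac{g^2c_4}{32\pi F^4}(4M^2+q^2)\,{\cal A}(q)\;\boldsymbol\tau_1\cdot\boldsymbol\tau_2\,(\vec\sigma_1\times\vec q)\cdot(\vec\sigma_2\times\vec q).\end{aligned}\tag{A.3}$$

This is the known static two–pion exchange potential at N²LO [23].

Next, join lines 2 and 3 in the $g^6$ part of the first term of eq.(5.13). The loop momentum is $\vec l=\vec q_{12}$, and in dimensional regularization

$$\int\frac{d^3l}{(2\pi)^3}\frac{l^2}{(l^2+M^2)^2}=-\frac{3M}{8\pi}.$$

After the angular average one finds

$$\frac{g^6M}{128\pi F^6}\,z_1z_4\big[2\,\boldsymbol\tau_1\cdot\boldsymbol\tau_4\;\vec q_1\cdot\vec q_4-(\boldsymbol\tau_1\times\boldsymbol\tau_4)\cdot\boldsymbol\tau\;(\vec q_1\times\vec q_4)\cdot\vec\sigma\big],\tag{A.4}$$

where $\vec\sigma$ and $\boldsymbol\tau$ act on the joined line. This has the form (A.2), with

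$$\delta c_3=-\delta c_4=\frac{g^4M}{16\pi F^2}.\tag{A.5}$$

These are the shifts found by a direct loop calculation in eq.(2.8) of ref.[8].
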